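\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,eurosym}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ae}{\mathit{Ae}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\MSOL}{\mathrm{MSOL}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\edge}{\mathrm{edge}}
\newcommand{\nnext}{\mathrm{next}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\true}{\mathrm{true}}
\newcommand{\false}{\mathrm{false}}
\newcommand{\beh}{\mathrm{beh}}
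\newcommand{\inv}{\mathrm{inv}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pair}{\mathrm{pair}}
\newcommand{\eeuro}{\mathrel{\text{\euro}}}

\title{A direct proof of the B\"uchi-Elgot-Trakhtenbrot theorem\\
for automata with MSO graph storage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every MSO graph storage type $S$, Engelfriet and Vogler characterized the
graph languages and the string languages of $S$-automata by a monadic
second-order logic on string-like graphs. Their proof translates this logic
into MSO logic on strings and back, and then applies the classical
B\"uchi-Elgot-Trakhtenbrot theorem. We give a short proof of both
characterizations that uses neither a logic on strings nor the classical
theorem. A formula about a string-like graph can be rewritten, without raising
its quantifier depth, into a formula about the same graph minus its last
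component. Up to equivalence only finitely many formulas arise in this way, and
they are the states of the required automaton.
\end{abstract}

\tableofcontents

\section{Introduction}

Pushdown automata, stack automata, and many other one-way machines consist of a
finite control and a storage. They can be studied together by making the
storage a parameter \cite{sco67,gin75}. A storage type $S$ provides
configurations and finitely many instructions that transform them, and every
transition of an $S$-automaton executes one instruction.

For automata without storage, the theorem of B\"uchi, Elgot, and Trakhtenbrot
\cite{buc60,elg61,tra61} (the classical BET-theorem) equates recognizability
with definability in monadic second-order (MSO) logic. Analogous theorems are
known for the context-free languages \cite{lauschthe94} and for weighted
automata with an arbitrary storage type \cite{vogdroher16}. In
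\cite{engvog20}, Engelfriet and Vogler introduced \emph{MSO graph storage
types}, whose configurations are graphs and whose instructions are MSO
formulas. For such a storage type $S$, the input and the successive
configurations of a computation can be recorded in one \emph{string-like
graph}, which has a component for each configuration. So an $S$-automaton with
input alphabet $A$ accepts a set of string-like graphs as well as a set of
strings. Engelfriet and Vogler defined a logic $\MSOL(S,A)$ on string-like
graphs, and proved that $S$-recognizability and $\MSOL(S,A)$-definability
coincide
\begin{itemize}
\item for sets of string-like graphs
(\cite[Theorem~6.3]{engvog20}, cf.\ Theorem~\ref{thm:graph} below), and
\item for string languages
(\cite[Theorem~6.4]{engvog20}, cf.\ Theorem~\ref{thm:string} below).
\end{itemize}

Their proof, which is the only earlier one we know of, is a reduction to
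strings of pairs (input symbol, instruction). They express the $S$-recognizable
languages by regular sets of such strings (Lemmas~2.5 and~4.2 of
\cite{engvog20}), and quote the classical BET-theorem for these sets
(Proposition~2.2). They then translate MSO logic on such strings into
$\MSOL(S,A)$ and back, with a structural induction for each direction
(Lemmas~6.1 and~6.2). The passage from formulas to automata takes place inside
the quoted theorem.

The aim of this paper is to show that one translation and one structural
induction suffice, and that they also do the work of the quoted theorem.
Suppose that a string-like graph $g$ ends with a step that reads $\alpha$ and
executes $\theta$, and let $g^-$ be $g$ without its last component. For every
closed formula $\psi$ we write down a closed formula
$\partial_{\alpha,\theta}\psi$, independent of $g$, such that
\[
g\models\psi \quad\text{if and only if}\quad
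g^-\models\partial_{\alpha,\theta}\psi .
\]
It has no new variables and no larger quantifier depth. Hence we can take
formulas, up to equivalence, as the states of an $S$-automaton, with the
transitions $(\partial_{\alpha,\theta}\psi,\alpha,\theta,\psi)$. For the other
direction we give one explicit formula. No result from the literature is needed.
In particular, we do not use determinization or any closure property of regular
languages.

The technique has well-known sources. The formula $\partial_{\alpha,\theta}\psi$
is a derivative in the sense of Brzozowski \cite{brz64}. Derivatives of MSO
formulas on strings were defined by Traytel \cite{tra15}; this is the work
closest to ours in method, and our rule for quantifiers follows his. Counting
formulas of bounded quantifier depth in order to obtain finitely many states
belongs to the composition method \cite{fefvau59,she75,lad77}. Our formula for
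an automaton is the familiar universal variant of the run formula of
\cite{buc60,elg61}. From \cite{engvog20} we take the observation that it only
matters which components the value of a variable meets (proof of Lemma~6.1), and
the passage from graphs to strings (Lemma~4.4), for which we supply the details.
Our contribution is to take derivatives on the string-like graphs themselves,
which makes the reduction to strings unnecessary.

\section{Preliminaries}
\label{sec:prel}

This section recalls the definitions of \cite{engvog20}. We write $[n]$ for
$\{1,\dots,n\}$. Throughout, $\Sigma$, $\Gamma$, and $A$ are finite sets of node
labels, edge labels, and input symbols, respectively. A symbol $e\notin A$
stands for the empty string. We put $\Ae=A\cup\{e\}$, and
$\mu_e\colon\Ae^*\to A^*$ deletes all occurrences of $e$. The sets $\Gamma$ and
$\Ae$ are disjoint, and $\nu$ is one more edge label.

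\subsection{Graphs and MSO Graph Storage Types}

A \emph{graph over $(\Sigma,\Gamma)$} has a finite nonempty set $V$ of nodes,
each labeled by an element of $\Sigma$, and a set of edges
$(u,\gamma,v)\in V\times\Gamma\times V$ with $u\neq v$. Isomorphic graphs are
identified. By $g[U]$ we denote the subgraph of $g$ induced by $U$.

A \emph{pair graph} is a graph $h$ over $(\Sigma,\Gamma\cup\{\nu\})$ whose nodes
are partitioned into nonempty sets $U_1,U_2$ such that the set of $\nu$-edges is
$U_1\times\{\nu\}\times U_2$. We put $\pair(h)=(h[U_1],h[U_2])$.

An \emph{MSO graph storage type} $S$ consists of an MSO-definable set $C$ of
graphs over $(\Sigma,\Gamma)$ (the \emph{configurations}), an initial
configuration $g_\init\in C$, and a finite set $\Theta$ of closed MSO formulas
(the \emph{instructions}). Each $\theta\in\Theta$ defines a set $\LL(\theta)$ of
pair graphs, and its meaning $m(\theta)=\{\pair(h)\mid h\in\LL(\theta)\}$ is a
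subset of $C\times C$. Moreover, $\Theta$ is \emph{exclusive}: the sets
$\LL(\theta)$ are pairwise disjoint. We will never look inside the formulas
$\theta$.

\begin{quote}
\emph{From now on, $S$ is an arbitrary but fixed MSO graph storage type.}
\end{quote}

\subsection{String-like Graphs}

A graph $g$ over $(\Sigma,\Gamma\cup\Ae)$ is \emph{string-like} if its nodes can
be partitioned into nonempty sets $V_1,\dots,V_{n+1}$, with $n\geq0$, such that
\begin{enumerate}
\item[(1)] every $\Gamma$-edge has both ends in one set $V_i$ or in two
consecutive ones,
\item[(2)] the set of $\Ae$-edges is
$\bigcup_{i\in[n]}V_i\times\{\alpha_i\}\times V_{i+1}$ for some
$\alpha_1,\dots,\alpha_n\in\Ae$, and
\item[(3)] $g[V_1]=g_\init$.
\end{enumerate}
By (2), $g$ determines its \emph{components} $V_1,\dots,V_{n+1}$ and its
\emph{trace} $\tr(g)=\alpha_1\cdots\alpha_n$. We write $\cG[S,A]$ for the set of
string-like graphs.

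The following additional terminology is convenient. For $i\in[n]$, the
\emph{$i$-th step} of $g$ is the pair graph that results from
$g[V_i\cup V_{i+1}]$ by renaming $\alpha_i$ to $\nu$. If this pair graph is in
$\LL(\theta)$, then we say that the step has the \emph{label}
$(\alpha_i,\theta)$. Since $\Theta$ is exclusive, a step has at most one label.
If $n=0$, then $g=g_\init$. If $n\geq1$, then we put
\[
g^-=g[V_1\cup\dots\cup V_n].
\]
This is again a string-like graph, and its steps are the first $n-1$ steps
of~$g$.

\subsection{\texorpdfstring{$S$}{S}-Automata}

An \emph{$S$-automaton over $A$} is a tuple $\cA=(Q,Q_\init,Q_\fin,T)$ with a
finite set $Q$ of states, sets $Q_\init,Q_\fin\subseteq Q$ of initial and final
states, and a set $T\subseteq Q\times\Ae\times\Theta\times Q$ of transitions. A
\emph{path} of $\cA$ is a sequence of transitions
\begin{equation}\label{eq:path}
(q_1,\alpha_1,\theta_1,q_2)\,(q_2,\alpha_2,\theta_2,q_3)\cdots
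(q_n,\alpha_n,\theta_n,q_{n+1})
\tag{$*$}
\end{equation}
with $q_1\in Q_\init$; for $n=0$ it is just the state $q_1$. The path is
\emph{successful} if $q_{n+1}\in Q_\fin$.

The \emph{string language} $\LL(\cA)$ consists of the strings
$\mu_e(\alpha_1\cdots\alpha_n)$ of all successful paths \eqref{eq:path} for
which there are configurations $g_1,\dots,g_{n+1}$ with $g_1=g_\init$ and
$(g_i,g_{i+1})\in m(\theta_i)$ for all $i\in[n]$.

Let $g\in\cG[S,A]$ have $n$ steps. We say that $\cA$ \emph{reaches $q$ on $g$}
if there is a path \eqref{eq:path} with $q_{n+1}=q$ such that the $i$-th step of
$g$ has the label $(\alpha_i,\theta_i)$, for all $i\in[n]$. The \emph{graph
language} $\GL(\cA)$ consists of the string-like graphs on which $\cA$ reaches a
final state. The languages of the form $\LL(\cA)$ or $\GL(\cA)$ are called
\emph{$S$-recognizable}.

\subsection{The Logic for String-like Graphs}

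The logic $\MSOL(S,A)$ has node variables $x,y,\dots$ and node-set variables
$X,Y,\dots$; we use $\xi$ for a variable of either kind. Formulas are built with
$\neg$, $\vee$, and $\exists\xi$ from three kinds of atomic formulas. On a
string-like graph with the components $V_1,\dots,V_{n+1}$ they have the
following meaning.
\begin{itemize}
\item $\edge_\alpha(x,y)$, for $\alpha\in\Ae$: there is an $\alpha$-edge from
$x$ to $y$.
\item $\nnext(\theta,x,y)$, for $\theta\in\Theta$: for some $i\in[n]$, we have
$x\in V_i$ and $y\in V_{i+1}$, and the $i$-th step is in $\LL(\theta)$.
\item $x\eeuro X$: the set $X$ meets the component of $x$.\footnote{The formal
definition in \cite{engvog20} asks for a node in $X$ that has the same incoming
and outgoing $\alpha$-neighbours as $x$, for every $\alpha\in\Ae$. This is the
same condition. By~(2), nodes of one component have the same neighbours, whereas
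nodes of different components have different sets of $\Ae$-predecessors.}
\end{itemize}
Connectives and quantifiers have their usual meaning, and $\wedge$, $\to$,
$\forall$, $\true$, $\false$ are the usual abbreviations. We write
$(g,\rho)\models\phi$ if $\phi$ holds in $g$ under the valuation $\rho$, and we
omit $\rho$ if $\phi$ is closed. The formulas
\[
\first(x)=\neg\exists y.\bigvee_{\alpha\in\Ae}\edge_\alpha(y,x)
\qquad\text{and}\qquad
\last(x)=\neg\exists y.\bigvee_{\alpha\in\Ae}\edge_\alpha(x,y)
\]
say that $x\in V_1$ and $x\in V_{n+1}$, respectively. The formula
\[
\beh=\forall x,y.\bigwedge_{\alpha\in\Ae}\Big(\edge_\alpha(x,y)\to
\bigvee_{\theta\in\Theta}\nnext(\theta,x,y)\Big)
\]
says that every step has a label. Thus, it holds in every graph that is accepted
by an $S$-automaton. For a closed formula $\phi\in\MSOL(S,A)$ we put
\[
\GL(\phi)=\{g\in\cG[S,A]\mid g\models\beh\wedge\phi\}.
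\]
The graph languages $\GL(\phi)$ and the string languages $\mu_e(\tr(\GL(\phi)))$
are called \emph{$\MSOL(S,A)$-definable}.

\section{Derivatives of Formulas}
\label{sec:der}

Let $\cV$ be a finite set of variables. We admit $\last(x)$, $\true$, and
$\false$ as additional \emph{atomic} formulas, so that they do not contribute to
the quantifier depth (the maximal number of nested quantifiers). With this
convention, let $F_k$ be the set of formulas of quantifier depth at most $k$
whose variables, free or bound, are all in $\cV$. All valuations in this section
have the domain $\cV$. Two formulas are \emph{equivalent} if they agree on every
string-like graph under every valuation.

\begin{observation}\label{ob:finite}
For every $k\geq 0$, the set $F_k$ is finite up to equivalence.
\end{observation}

\begin{proof}
A formula in $F_k$ is a Boolean combination of atomic formulas and, if $k>0$, of
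formulas $\exists\xi.\psi$ with $\xi\in\cV$ and $\psi\in F_{k-1}$. There are
finitely many of the former, and by induction on $k$ there are finitely many of
the latter up to equivalence. Finitely many formulas have only finitely many
inequivalent Boolean combinations.
\end{proof}

The next lemma is the main step of the proof. Intuitively, the logic cannot
tell the nodes of the last component apart. So, when this component is removed,
it is enough to remember one bit for each variable, namely whether its value met
the component.

\begin{lemma}\label{lm:der}
For every $(\alpha,\theta)\in\Ae\times\Theta$ and every closed formula
$\psi\in F_k$ there is a closed formula $\partial_{\alpha,\theta}\psi\in F_k$
such that, for every $g\in\cG[S,A]$ whose last step has the label
$(\alpha,\theta)$,
\[
g\models\psi \quad\text{if and only if}\quad
g^-\models\partial_{\alpha,\theta}\psi .
\]
\end{lemma}

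\begin{proof}
For every $\psi\in F_k$ and $N\subseteq\cV$ we define a formula $\psi^N$. The
set $N$ lists the variables whose bit is set. For a condition $P$, let
$\langle P\rangle$ be the formula $\true$ if $P$ holds, and $\false$ otherwise.
The two binary atomic formulas are translated according to the table
\[
\begin{array}{l|ccc}
\psi & \ x\in N\ & x\notin N,\ y\in N & x\notin N,\ y\notin N\\ \hline
\edge_\beta(x,y) & \false & \last(x)\wedge\langle\beta=\alpha\rangle
   & \edge_\beta(x,y)\\
\nnext(\eta,x,y) & \false & \last(x)\wedge\langle\eta=\theta\rangle
   & \nnext(\eta,x,y)
\end{array}
\]
The formula $(x\eeuro X)^N$ is $\langle X\in N\rangle$ if $x\in N$, and
$x\eeuro X$ otherwise. The formulas $\true$ and $\false$ are unchanged, and
\begin{align*}
\last(x)^N&=\langle x\in N\rangle, &
(\chi_1\vee\chi_2)^N&=\chi_1^N\vee\chi_2^N,\\
(\neg\chi)^N&=\neg(\chi^N), &
(\exists\xi.\chi)^N&=\exists\xi.\big(\chi^{N\setminus\{\xi\}}\vee
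   \chi^{N\cup\{\xi\}}\big).
\end{align*}
None of these rules raises the quantifier depth, uses a variable outside $\cV$,
or creates a free variable. For closed $\psi$ we put
$\partial_{\alpha,\theta}\psi=\psi^\emptyset$.

Let the last step of $g$ have the label $(\alpha,\theta)$, and let $W$ be the
last component of $g$. Let $\rho$ be a valuation on $g$ and $\rho'$ a valuation
on $g^-$. We say that $(\rho',N)$ \emph{describes} $\rho$ if, for all
$x,X\in\cV$,
\begin{itemize}
\item $\rho(x)\in W$ if $x\in N$, and $\rho(x)=\rho'(x)$ if $x\notin N$;
\item $\rho(X)\setminus W=\rho'(X)$, and $\rho(X)$ meets $W$ if and only if
$X\in N$.
\end{itemize}
Since $(\rho',\emptyset)$ describes $\rho'$ itself, it remains to prove the
following.

\smallskip\noindent
\textbf{Statement.} Let $\psi\in F_k$. If $(\rho',N)$ describes $\rho$, then
$(g,\rho)\models\psi$ if and only if $(g^-,\rho')\models\psi^N$.

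\smallskip\noindent
\emph{Proof of Statement.} We use structural induction on $\psi$. Note that
$x\in N$ if and only if $\rho(x)\in W$. This settles the case $\psi=\last(x)$.

Let $\psi$ be $\edge_\beta(x,y)$ or $\nnext(\eta,x,y)$. If $x\in N$, then $\psi$
is false, because no component follows~$W$. If $x\notin N$ and $y\in N$, then
$\psi$ holds exactly if $\rho'(x)$ is in the last component of $g^-$ and
$\beta=\alpha$ or $\eta=\theta$, respectively; for $\nnext$ we use here that
$\Theta$ is exclusive. If $x,y\notin N$, then both nodes are in $g^-$, and they
are related in $g^-$ as they are in $g$.

Let $\psi=(x\eeuro X)$. If $x\in N$, then the component of $\rho(x)$ is $W$,
which meets $\rho(X)$ exactly if $X\in N$. Otherwise it is the component of
$\rho'(x)$ in $g^-$, which meets $\rho(X)$ exactly if it meets
$\rho(X)\setminus W=\rho'(X)$.

The cases of $\true$, $\false$, $\neg$, and $\vee$ are immediate.

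Let $\psi=\exists\xi.\chi$. The definition of ``describes'' treats each variable
separately. If we change $\rho$ at $\xi$, then we get a description again by
changing $\rho'$ and $N$ at $\xi$ only. Indeed, the definition dictates the
change, except when $\xi$ is a node variable with its value in $W$, and then any
node of $g^-$ serves as $\rho'(\xi)$. Conversely, if we change $\rho'$ and $N$
at $\xi$, then they describe a valuation that differs from $\rho$ at $\xi$ only.
As its value we take $\rho'(\xi)$ if $\xi\notin N$. If $\xi\in N$, we take a
node of $W$ or the set $\rho'(\xi)\cup W$, according to the kind of $\xi$.
Hence, by the induction hypothesis, some value of $\xi$ makes $\chi$ true in
$(g,\rho)$ if and only if some value of $\xi$ makes $\chi^{N\setminus\{\xi\}}$
or $\chi^{N\cup\{\xi\}}$ true in $(g^-,\rho')$.
\end{proof}

\begin{example}\label{ex:der}
The formula $\phi=\exists x.\exists y.\,\nnext(\eta,x,y)$ says that some step
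executes the instruction $\eta$. Its derivative $\partial_{\alpha,\theta}\phi$ is
\[
\exists x.\Big(\exists y.\big(\nnext(\eta,x,y)\vee
(\last(x)\wedge\langle\eta=\theta\rangle)\big)\ \vee\
\exists y.(\false\vee\false)\Big).
\]
As expected, this is equivalent to $\true$ if $\theta=\eta$, and to $\phi$
otherwise. \qed
\end{example}

\section{The BET-Theorems}
\label{sec:bet}

We first turn formulas into automata, and then automata into formulas.

\begin{lemma}\label{lm:to-aut}
For every closed formula $\phi\in\MSOL(S,A)$ there is an $S$-automaton $\cA$
over $A$ with $\GL(\cA)=\GL(\phi)$.
\end{lemma}

\begin{proof}
Choose $\cV$ and $k$ such that $\phi\in F_k$. Let $Q$ be a system of
representatives of the closed formulas in $F_k$ modulo equivalence, with
$\phi\in Q$. It is finite by Observation~\ref{ob:finite}. Let
$\cA=(Q,Q_\init,\{\phi\},T)$, where
\begin{align*}
Q_\init&=\{q\in Q\mid g_\init\models q\},\\
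T&=\{(p,\alpha,\theta,q)\in Q\times\Ae\times\Theta\times Q\mid
p\text{ is equivalent to }\partial_{\alpha,\theta}q\}.
\end{align*}
We claim that, for every $q\in Q$ and every string-like graph $g$ that satisfies
$\beh$,
\[
\cA\text{ reaches $q$ on $g$}\quad\text{if and only if}\quad g\models q .
\]
If $g$ has no steps, then $g=g_\init$ and the claim is the definition of
$Q_\init$. Otherwise, let $(\alpha,\theta)$ be the unique label of the last step
of $g$, and let $p$ be the unique state with $(p,\alpha,\theta,q)\in T$. Since
$g^-$ also satisfies $\beh$, induction on the number of steps and
Lemma~\ref{lm:der} give
\[
\cA\text{ reaches $q$ on $g$}
\iff \cA\text{ reaches $p$ on $g^-$}
\iff g^-\models p
\iff g\models q .
\]
All graphs in $\GL(\cA)$ satisfy $\beh$, so the claim for $q=\phi$ proves the
lemma.
\end{proof}

\begin{lemma}\label{lm:to-form}
For every $S$-automaton $\cA$ over $A$ there is a closed formula
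$\phi\in\MSOL(S,A)$ with $\GL(\phi)=\GL(\cA)$.
\end{lemma}

\begin{proof}
Let $\cA=(Q,Q_\init,Q_\fin,T)$. We take a node-set variable $X_q$ for each
$q\in Q$, and define
\begin{align*}
\inv={}&\bigwedge_{q\in Q_\init}\forall x.\big(\first(x)\to x\eeuro X_q\big)\\
&\wedge\bigwedge_{(p,\alpha,\theta,q)\in T}\forall x,y.
\big((x\eeuro X_p\wedge\edge_\alpha(x,y)\wedge\nnext(\theta,x,y))
\to y\eeuro X_q\big),\\[1mm]
\phi={}&\forall (X_q)_{q\in Q}.\Big(\inv\to
\exists x.\big(\last(x)\wedge\bigvee_{q\in Q_\fin}x\eeuro X_q\big)\Big).
\end{align*}
Let $g\in\cG[S,A]$ have the components $V_1,\dots,V_{n+1}$.

Suppose that $\cA$ accepts $g$ by the path \eqref{eq:path}. Then
$g\models\beh$. Whenever $\inv$ holds, $X_{q_i}$ meets $V_i$ for every
$i\in[n+1]$, by induction on $i$. As $q_{n+1}$ is final, $g\models\phi$.

Conversely, suppose that $g\models\phi$. Let $X_q$ be the union of those $V_i$
for which $\cA$ reaches $q$ on $g[V_1\cup\dots\cup V_i]$. These sets satisfy
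$\inv$, by the definition of ``reaches''. So $X_q$ meets $V_{n+1}$ for some
final state $q$, which means that $\cA$ reaches $q$ on $g$.
\end{proof}

Together, Lemmas~\ref{lm:to-aut} and~\ref{lm:to-form} are the BET-theorem for
graph languages.

\begin{theorem}\label{thm:graph}
Let $S$ be an MSO graph storage type and $A$ an alphabet. The $S$-recognizable
subsets of $\cG[S,A]$ are exactly the $\MSOL(S,A)$-definable ones.
\end{theorem}

The theorem for string languages follows by gluing the steps of a computation
together.

\begin{theorem}\label{thm:string}
Let $S$ be an MSO graph storage type and $A$ an alphabet. The $S$-recognizable
subsets of $A^*$ are exactly the $\MSOL(S,A)$-definable ones.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:graph} it suffices to show that
$\LL(\cA)=\mu_e(\tr(\GL(\cA)))$ for every $S$-automaton~$\cA$.

Let $\cA$ accept the graph $g$, with the components $V_1,\dots,V_{n+1}$, by the
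path \eqref{eq:path}. Then $g[V_1]=g_\init$, and the $i$-th step of $g$ shows
that $(g[V_i],g[V_{i+1}])\in m(\theta_i)$. Hence $\mu_e(\tr(g))\in\LL(\cA)$.

Conversely, let $\cA$ accept the string $w$ by the path \eqref{eq:path} and the
configurations $g_1,\dots,g_{n+1}$. Take copies of these graphs on pairwise
disjoint node sets $V_1,\dots,V_{n+1}$. For $i\in[n]$ choose
$h_i\in\LL(\theta_i)$ with $\pair(h_i)=(g_i,g_{i+1})$, and rename its nodes so
that its two halves are the chosen copies on $V_i$ and $V_{i+1}$. Let $g$ be the
union of $g_1$ and all the $h_i$, where $\nu$ is renamed to $\alpha_i$ in $h_i$.
Only consecutive graphs $h_{i-1}$ and $h_i$ overlap, and both induce $g_i$ on
their common part $V_i$. Therefore $g$ is string-like, its trace is
$\alpha_1\cdots\alpha_n$, and its $i$-th step is $h_i$. So $g\in\GL(\cA)$ and
$\mu_e(\tr(g))=w$.
\end{proof}

\section{Conclusion}

We have proved the two BET-theorems of \cite{engvog20}, for all MSO graph
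storage types and with $e$-transitions allowed, directly from the definitions.
The proof rests on the fact that a string-like graph stays string-like when its
last component is removed. Removing the first component would, in general, lose
the initial configuration. This is why the derivatives are taken from the right,
and why the given formula becomes the final state of the automaton.

Of the instructions we have only used that they define finitely many disjoint
sets of pair graphs. Their MSO-definability matters for a different purpose,
the embedding of $\MSOL(S,A)$ into ordinary MSO logic on graphs
\cite[Observation~5.3]{engvog20}. The results of \cite[Section~7]{engvog20}, on
which storage types are isomorphic to MSO graph storage types, are independent
of the BET-theorems and have not been considered here.

\end{document}
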